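\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,thmtools,thm-restate,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cell}{\operatorname{cell}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\bnd}{\partial}

\title{Roundtrip Diameter of Planar Digraphs in Truly Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the roundtrip metric $\dist(u,v)+\dist(v,u)$ of a planar digraph with real edge weights. We give a randomized algorithm that finds the roundtrip eccentricities of all $n$ vertices, and thus the roundtrip diameter and radius, in $\Ot(n^{7/4})$ time. More generally, given two planar digraphs on one vertex set and a real number $\lambda$, it maximizes $\dist_1(s,t)+\lambda\dist_2(s,t)$ over $t$, for every $s$, within the same bound.

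Truly subquadratic algorithms for the ordinary diameter of planar digraphs have been known since~\cite{Cab19}, but we know of none for the roundtrip diameter with general weights. The methods that rely on balls having bounded VC-dimension do not apply: we show that roundtrip balls in planar digraphs have unbounded VC-dimension.
\end{abstract}

\section{Introduction}

The \emph{roundtrip distance} between vertices $u,v$ of a weighted digraph $G=(V,E)$ is
$\rho(u,v)=\dist_G(u,v)+\dist_G(v,u)$, the length of a shortest closed walk visiting both. Unlike $\dist_G$, it is symmetric, and for this reason it is the standard setting for routing schemes and spanners in digraphs~\cite{CW99,RTZ08}. The \emph{roundtrip eccentricity} of $s$ is $\max_{t\in V}\rho(s,t)$. The largest of these values is the \emph{roundtrip diameter} of $G$, and the smallest is its \emph{roundtrip radius}.

All these quantities can be read off the all-pairs distances. The question is whether one can do substantially better than inspecting every pair.

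\subsection{Previous work}
Let $n=|V|$. In general sparse graphs the answer is most likely negative. In undirected graphs $\rho=2\dist$, and~\cite{RV13} proved that computing the diameter in $O(n^{2-\epsilon})$ time would refute SETH. \cite{AVW16} studied the directed variants of diameter and radius systematically, the roundtrip variant among them. They gave further hardness results, and almost linear algorithms for graphs of bounded treewidth.

\paragraph{Planar graphs.}
All-pairs distances in a planar digraph can be computed in $O(n^2)$ time~\cite{Fre87}. For the ordinary diameter, \cite{Cab19} broke this barrier using additively weighted Voronoi diagrams, and~\cite{GKM21} reduced the running time to $\Ot(n^{5/3})$. A further speedup, based on envelopes of pseudolines, appeared recently~\cite{ZP26}; see~\cite{AKMR26} for an almost exact algorithm. A second line of work exploits the bounded VC-dimension of balls and related set systems~\cite{LP19,DHV22,LW24,KZ25,CCG25}. It now covers minor-free digraphs with real weights~\cite{Zhe26}.

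Neither line settles the roundtrip problem for general weights. Voronoi diagrams let a source process a piece with $r$ vertices in $\Ot(\sqrt r)$ time, because the piece splits into $O(\sqrt r)$ cells. A roundtrip needs one diagram for each direction, and two diagrams may cut the piece into $\Theta(r)$ parts, which leaves no gain. The same difficulty was pointed out in~\cite{KS24} in the context of strong connectivity. As for VC-dimension, the required bound is false for roundtrip balls (Lemma~\ref{l:vc} below).

We are not aware of any $O(n^{2-\epsilon})$-time algorithm for the roundtrip diameter or radius of a weighted planar digraph.

\subsection{Our results}
We give such an algorithm.

\begin{restatable}{theorem}{troundtrip}\label{t:roundtrip}
Let $G$ be a planar digraph with non-negative real edge weights. With high probability, the roundtrip eccentricities of all vertices of $G$ can be computed in $\Ot(n^{7/4})$ time.
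\end{restatable}

The proof does not use any relation between the two directions of a roundtrip. It yields the following more general statement.

\begin{theorem}\label{t:two}
Let $G_1,G_2$ be strongly connected planar digraphs with non-negative real edge weights on a common vertex set $V$, and let $\lambda\in\mathbb{R}$. With high probability, in $\Ot(n^{7/4})$ time one can compute
\[\max_{t\in V}\bigl(\dist_{G_1}(s,t)+\lambda\dist_{G_2}(s,t)\bigr)\qquad\text{for all }s\in V.\]
\end{theorem}

The union of $G_1$ and $G_2$ need not be planar. With $\lambda=-1$, Theorem~\ref{t:two} computes the exact additive error of a planar spanner or emulator of a planar graph, or the largest delay caused by changing any number of edge weights. We do not know whether the exponent $7/4$ is optimal, and we claim no new bound for the ordinary diameter.

\paragraph{Techniques.}
Our plan comes from the path net data structure of~\cite{KS24}. There, a subset of a piece is determined by one of exponentially many boundary conditions. It is cut along non-crossing shortest paths into few \emph{base instances}, each described by $O(1)$ boundary vertices. Only polynomially many base instances exist, so their answers can be precomputed.

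We cut a piece in this way according to one direction of the roundtrip, and call the resulting sets \emph{tiles}. The answer for a tile can no longer be precomputed as a single number, since it depends on the distances in the other direction. However, tiles are few, so a typical tile is requested by many sources. We serve all of them together by a batched farthest-site algorithm, and the two Voronoi diagrams are never overlaid.

Cutting a Voronoi cell along shortest paths from its site goes back to~\cite{Cab19,GKM21}. We need a version with explicit sets of small total size. The farthest-site algorithm combines a random hierarchy in the style of~\cite{Dev02} with an envelope computation, and is in the same spirit as~\cite{ZP26}. What matters for us is that it accepts arbitrary subsets of vertices, in time that depends on $n$ only polylogarithmically.

\paragraph{Related problems.}
Tiles alone suffice when the second metric is Euclidean. The \emph{stretch factor} of a graph whose vertices are distinct points in the plane, with Euclidean edge weights, is $\max_{s\neq t}\dist(s,t)/|st|$. For planar graphs, \cite{Wul08} computes it in slightly subquadratic time. We include the following bound as an illustration.

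\begin{lemma}\label{l:stretch}
With high probability, the stretch factor of a connected planar geometric graph can be computed in $\Ot(n^{7/4})$ time on a real RAM with square roots.
\end{lemma}

We also show why Theorem~\ref{t:roundtrip} is out of reach for algorithms that assume bounded VC-dimension.

\begin{restatable}{lemma}{lvc}\label{l:vc}
The balls $\{t:\rho(s,t)\le R\}$ of weighted planar digraphs have unbounded VC-dimension.
\end{restatable}

\paragraph{Organization.}
Section~\ref{s:prelims} collects the known tools. Section~\ref{s:warmup} introduces tiles and applies them to the stretch factor. Section~\ref{s:main} derives Theorems~\ref{t:roundtrip} and~\ref{t:two} from two subroutines, which are described in Sections~\ref{s:tiles} and~\ref{s:far}. Lemma~\ref{l:vc} is proved in Section~\ref{s:vc}.

\section{Preliminaries}\label{s:prelims}

The notation $\Ot(\cdot)$ hides factors polylogarithmic in $n$. ``With high probability'' means with probability at least $1-n^{-c}$, for any fixed $c$. We write $G^R$ for $G$ with all edges reversed. If $G$ is not strongly connected, all its roundtrip eccentricities are infinite, so we only consider strongly connected graphs.

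We fix a plane embedding, triangulate the graph, and make every edge usable in both directions. The added edges and directions get a weight larger than the sum of the original weights, so no shortest path of the whole graph uses them.

We then add to each weight an infinitesimal multiple of a random integer from $[1,n^{O(1)}]$. All weights become positive. By the isolation lemma~\cite{MVV87}, with high probability shortest paths are unique in the graph and in each of the pieces defined below, and we assume that this is the case. Infinitesimals are simulated by comparing vectors of constant length lexicographically, and are dropped from the output.

Let $\pi_{u,v}$ be the shortest $u\to v$ path, and let $T_x$ be the tree formed by all the paths $\pi_{x,v}$. We order the children of every vertex of $T_x$ clockwise, starting from the edge to the parent (at the root, from a fixed edge). The resulting preorder is denoted by $\prec_x$. If a subtree of $T_x$ containing $x$ is contracted to one vertex, then the edges leaving it appear around that vertex in the order in which a clockwise walk around $T_x$ meets them. For tree edges this is the order $\prec_x$ of their lower endpoints.

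\paragraph{Voronoi diagrams.}
Let $H$ be a strongly connected plane digraph, and let some of its vertices be \emph{sites} with real weights $\omega$. Put
\[f_y(v)=\omega(y)+\dist_H(y,v).\]
The weights are \emph{generic} if $f_y(v)\ne f_z(v)$ for all vertices $v$ and distinct sites $y,z$. This can be enforced by further infinitesimals. The set $\cell(y)$ consists of the vertices $v$ at which $y$ minimizes $f_y(v)$.

If $u$ lies on $\pi_{y,v}$, then $f_y(v)=f_y(u)+\dist_H(u,v)$, whereas $f_z(v)\le f_z(u)+\dist_H(u,v)$ for every site $z$. Hence
\begin{equation}\label{eq:mono}
u\in\pi_{y,v}\ \text{ and }\ f_y(v)<f_z(v)\quad\Longrightarrow\quad f_y(u)<f_z(u).
\end{equation}
In particular, a non-empty $\cell(y)$ spans a subtree of $T_y$ containing $y$. We call generic weights \emph{proper} if every site lies in its own cell. Two sites are \emph{neighbors} if an edge joins their cells. Contracting the cells shows that the number of neighboring pairs is linear in the number of sites.

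\paragraph{Planar graph toolbox.}
An \emph{$r$-division with few holes} covers the edges of a triangulated plane graph by $O(n/r)$ connected subgraphs called \emph{pieces}. Each piece $P$ has $O(r)$ vertices. Its \emph{boundary} $\bnd P$, the set of vertices shared with other pieces, has size $O(\sqrt r)$ and consists of the vertices of $O(1)$ faces of $P$. Such a division can be computed in linear time~\cite{KMS13}. Throughout the paper,
\[r=\lceil\sqrt n\rceil.\]

\begin{theorem}[\cite{GKM21}]\label{t:voronoi}
A piece $P$ can be preprocessed in $\Ot(r^2)$ time so that, given proper weights of the sites $\bnd P$, a representation of their Voronoi diagram in $P$ is computed in $\Ot(\sqrt r)$ time. The representation is a planar map whose faces are the cells, so it gives all pairs of neighboring sites.
\end{theorem}

\begin{theorem}[\cite{CGL23}]\label{t:oracle}
A weighted planar digraph can be preprocessed in $n^{3/2+o(1)}$ time so that any distance is returned in $O(\polylog n)$ time.
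\end{theorem}

We use two more textbook facts. First, a range tree on $m$ points in constant dimension has size and construction time $\Ot(m)$. It expresses the points of any axis-parallel box as a disjoint union of $O(\polylog m)$ \emph{canonical sets}, and all canonical sets have total size $\Ot(m)$~\cite{BCKO08}. Second, a sequence over $q$ symbols with no two equal consecutive elements and no subsequence $y,z,y,z$ with $y\neq z$ has length at most $2q-1$~\cite{SA95}.

\section{Tiles and the stretch factor}\label{s:warmup}

Our first subroutine replaces the exponentially many Voronoi diagrams of a piece by one small family of sets. It is proved in Section~\ref{s:tiles}.

\begin{restatable}{theorem}{ttiles}\label{t:tiles}
Let $P$ be a piece. In $\Ot(r^{5/2})$ time one can construct a collection of \emph{tiles} $\tau\subseteq V(P)$, each with an \emph{owner} $b_\tau\in\bnd P$, such that $\sum_\tau|\tau|=\Ot(r^2)$ and the following holds.

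Given proper weights of the sites $\bnd P$, in $\Ot(\sqrt r)$ time one can list pointers to tiles that partition $V(P)$ and satisfy $\tau\subseteq\cell(b_\tau)$.
\end{restatable}

Call a pair of vertices \emph{near} if some piece contains both. There are $O(nr)=O(n^{3/2})$ near pairs. Tiles cover the remaining pairs by rectangles on which the distance is a sum of two independent terms.

\begin{corollary}\label{c:batches}
Let $G$ be a planar digraph. In $\Ot(n^{7/4})$ time one can compute, for each tile $\tau$ of each piece $P$, a \emph{batch} $S_\tau\subseteq V\setminus V(P)$ such that:
\begin{enumerate}[label=(\arabic*)]
\item every pair $(s,t)$ that is not near belongs to some $S_\tau\times\tau$;
\item $\dist_G(s,t)=\dist_G(s,b_\tau)+\dist_P(b_\tau,t)$ for all $(s,t)\in S_\tau\times\tau$;
\item summing over the tiles of all pieces,
\[\sum_\tau|S_\tau|=\Ot(n^{7/4}),\qquad\sum_\tau|\tau|=\Ot(n^{3/2}),\qquad\sum_\tau|S_\tau|\,|\tau|=O(n^2).\]
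\end{enumerate}
\end{corollary}
\begin{proof}
Applying Theorem~\ref{t:tiles} to all pieces takes $\Ot(nr^{3/2})$ time. Running Dijkstra's algorithm in $G^R$ from all boundary vertices takes $\Ot(n^2/\sqrt r)$ time. Both bounds are $\Ot(n^{7/4})$.

For a piece $P$ and a vertex $s\notin V(P)$, let $\omega(b)=\dist_G(s,b)$ for $b\in\bnd P$. Break ties between sites in favor of the larger weight, and then by index. We have $\omega(b)\le\omega(b')+\dist_P(b',b)$ for $b'\neq b$, and equality implies $\omega(b)>\omega(b')$. So the weights are proper. We query the data structure with these weights, and add $s$ to the batch of every listed tile. All the queries take $\Ot(n^2/\sqrt r)$ time.

Item~(1) holds since the listed tiles partition $V(P)$. A shortest path from $s$ to $t\in V(P)$ ends with a subpath in $P$ that starts in $\bnd P$, so $\dist_G(s,t)=\min_b(\omega(b)+\dist_P(b,t))$. This gives item~(2). The first sum in item~(3) is bounded by the total query time, and the second by $O(n/r)\cdot\Ot(r^2)$. In the third sum, every pair $(s,P)$ contributes at most $|V(P)|$.
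\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:stretch}]
Let $\sigma(s)=\max_{t\ne s}\dist(s,t)/|st|$. Given $\theta\ge1$, we first show how to find all $s$ with $\sigma(s)>\theta$. Near pairs are tested directly using Theorem~\ref{t:oracle}. For $s\in S_\tau$, some $t\in\tau$ has $\dist(s,t)>\theta|st|$ if and only if
\[\min_{t\in\tau}\bigl(|st|-\dist_P(b_\tau,t)/\theta\bigr)<\dist(s,b_\tau)/\theta.\]
The left-hand side is a point location query in an additively weighted Euclidean Voronoi diagram, which can be built in $\Ot(|\tau|)$ time~\cite{For87}. By Corollary~\ref{c:batches}, the whole test takes $\Ot(n^{7/4})$ time.

Start with $\theta=1$. While some vertices have $\sigma(s)>\theta$, pick one of them at random, compute $\sigma(s)$ by Dijkstra's algorithm, and set $\theta:=\sigma(s)$. Each round at least halves the number of such vertices with probability at least $1/2$. So $O(\log n)$ rounds suffice with high probability.
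\end{proof}

\section{Roundtrip eccentricities}\label{s:main}

The proof above used a geometric data structure for each tile. When the second metric comes from a planar digraph, we need a substitute. A tile is small, so we cannot afford even one graph search per tile. The following theorem, proved in Section~\ref{s:far}, avoids this.

\begin{restatable}{theorem}{tfar}\label{t:far}
A strongly connected planar digraph $H$ can be preprocessed in $\Ot(n^{7/4})$ time so that the following holds. Given non-empty sets $S,Y\subseteq V(H)$ and weights $\omega:Y\to\mathbb{R}$, one can compute
\[\max_{y\in Y}\bigl(\omega(y)+\dist_H(y,v)\bigr)\qquad\text{for all }v\in S\]
in $\Ot(|S|+|Y|\sqrt{|S|})$ time with high probability.
\end{restatable}

\begin{proof}[Proof of Theorem~\ref{t:two}]
Apply Corollary~\ref{c:batches} to $G_2$, and the preprocessing of Theorem~\ref{t:far} to $H=G_1^R$. Near pairs are evaluated one by one, using Theorem~\ref{t:oracle} for both graphs.

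Let $\tau$ be a non-empty tile of a piece $P$ with a non-empty batch. For $(s,t)\in S_\tau\times\tau$ we have
\[\dist_{G_1}(s,t)+\lambda\dist_{G_2}(s,t)=\lambda\dist_{G_2}(s,b_\tau)+\bigl(\lambda\dist_P(b_\tau,t)+\dist_H(t,s)\bigr).\]
The first term does not depend on $t$. The maximum of the second over $t\in\tau$ is found, for all $s\in S_\tau$, by one call to Theorem~\ref{t:far} with $Y=\tau$ and $\omega(t)=\lambda\dist_P(b_\tau,t)$. For each $s$ we output the largest value seen. This is correct by items~(1) and~(2) of Corollary~\ref{c:batches}.

By item~(3) and the Cauchy--Schwarz inequality,
\[\sum_\tau|\tau|\sqrt{|S_\tau|}\le\Bigl(\sum_\tau|\tau|\Bigr)^{1/2}\Bigl(\sum_\tau|S_\tau|\,|\tau|\Bigr)^{1/2}=\Ot\bigl(n^{3/4}\cdot n\bigr).\]
Since also $\sum_\tau|S_\tau|=\Ot(n^{7/4})$, all the calls take $\Ot(n^{7/4})$ time.
\end{proof}

Taking $G_1=G$, $G_2=G^R$ and $\lambda=1$ gives our main result.
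\troundtrip*

\section{The tile data structure}\label{s:tiles}
We now prove the first of the two subroutines.
\ttiles*

\subsection{Overview}
The cell of a site $b$ depends on all the neighbors of $b$, and there may be many of them. We cut the preorder of $T_b$ into intervals, in each of which only one neighbor matters. Geometrically, an interval is a wedge between two shortest paths from $b$. The part of the cell inside a wedge is then a two-dimensional range in coordinates that depend on two boundary vertices only. These ranges are our base instances, and the tiles are their canonical sets.

The number of intervals is bounded by an alternation lemma. We prove it for an arbitrary plane digraph, since Section~\ref{s:far} needs it too.

\subsection{Comparing two challengers}\label{s:keys}
Let $H$ be a strongly connected plane digraph with generically weighted sites. Fix a site $x$, called the \emph{pivot}. A \emph{challenger} is any other site $y$ with $f_x(x)<f_y(x)$. Define
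\[B_y=\{v:f_x(v)<f_y(v)\}.\]
By~\eqref{eq:mono}, $B_y$ spans a subtree of $T_x$ containing the root.

We measure how far $B_y$ extends towards a vertex $v$ by a \emph{key} $\kappa_y(v)$. If $v\in B_y$, then $\kappa_y(v)=\infty$. Otherwise, let $u$ be the first vertex of $\pi_{x,v}$ outside $B_y$, let $j$ be its depth in $T_x$, and put $\kappa_y(v)=(j,f_y(u))$. Keys are compared lexicographically. By genericity, finite keys of two challengers at the same vertex are distinct.

For two challengers $y,z$, consider the Voronoi diagram of the three sites $x,y,z$. In this diagram $\cell(x)=B_y\cap B_z$, and we call the vertices of this cell \emph{colorless}. For any other vertex $v$, the path $\pi_{x,v}$ leaves $\cell(x)$ through a single \emph{exit edge} $e(v)$. The \emph{color} of $v$ is the site, $y$ or $z$, whose cell this edge enters. Directly from the definitions,
\begin{equation}\label{eq:color}
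v\text{ has color }y\quad\Longleftrightarrow\quad\kappa_y(v)<\kappa_z(v).
\end{equation}

\begin{lemma}\label{l:alt}
There are no vertices $v_1\prec_x v_2\prec_x v_3\prec_x v_4$ with colors $y,z,y,z$, respectively.
\end{lemma}
\begin{proof}
The vertices with a given exit edge form a subtree of $T_x$, hence an interval of $\prec_x$, and they all have the same color. So the edges $e(v_1),\dots,e(v_4)$ are distinct. Contract each of the three cells along its tree. The four edges then appear around $x$ in this cyclic order. The edges $e(v_1)$ and $e(v_3)$ form a cycle through $x$ and $y$ that separates $e(v_2)$ from $e(v_4)$. But the latter two edges both end in $z$, which is not on the cycle. This is a contradiction.
\end{proof}

\subsection{Preprocessing}
In the rest of this section $H=P$. We compute the tree $T_b$ for every $b\in\bnd P$, and build the data structure of Theorem~\ref{t:voronoi}. Let $\Delta_{a,b}(v)=\dist_P(a,v)-\dist_P(b,v)$. Note that
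\begin{equation}\label{eq:threshold}
f_a(v)<f_b(v)\quad\Longleftrightarrow\quad\Delta_{a,b}(v)<\omega(b)-\omega(a),
\end{equation}
and that $\Delta_{a,b}$ does not depend on the weights. We build two kinds of range trees.
\begin{itemize}
\item For every pair $(b,y)$ of distinct sites, we store the vertices $v\in V(P)$ as points whose coordinates are the rank of $v$ in $\prec_b$ and $\Delta_{b,y}(v)$. The canonical sets of this range tree are tiles with owner $b$. For every $b$, we also add $V(P)$ as a tile with owner $b$. The total size of the tiles is $O(r)\cdot\Ot(r)=\Ot(r^2)$.

\item For every triple $(b,y,z)$ of distinct sites, we store each edge $uu'$ of $T_b$ as the point
\[\bigl(\Delta_{b,y}(u),\ \Delta_{b,z}(u),\ \Delta_{y,b}(u'),\ \Delta_{y,z}(u')\bigr).\]
Each canonical set records the $\prec_b$-first and the $\prec_b$-last vertex in the subtrees below its edges. This takes $O(r^{3/2})\cdot\Ot(r)=\Ot(r^{5/2})$ time in total.
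\end{itemize}

\begin{lemma}\label{l:three}
Given proper weights, a pivot $b$ and two other sites $y,z$, in $O(\polylog n)$ time one can split $\prec_b$ into at most three intervals and assign $y$ or $z$ to each, so that every colored vertex is assigned its own color.
\end{lemma}
\begin{proof}
The weights are proper, so $y$ and $z$ are challengers. By~\eqref{eq:threshold}, the exit edges entering $\cell(y)$ are the points in one box of the range tree for $(b,y,z)$. Thus we can find the first and the last vertex of color $y$, and similarly for $z$.

If at most one color occurs, one interval suffices. Otherwise, suppose that $z$ occurs first. By Lemma~\ref{l:alt}, no vertex of color $z$ lies between the first and the last vertex of color $y$. We assign $y$ to this interval, and $z$ to the rest.
\end{proof}

\subsection{Answering queries}
Given proper weights, we use Theorem~\ref{t:voronoi} to find the set $N(b)$ of neighbors of every site $b$. If $N(b)$ is empty, then $\cell(b)=V(P)$, which is a tile. Otherwise, take $b$ as the pivot. In the diagram of all the sites, we have
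\begin{equation}\label{eq:neighbors}
\cell(b)=\bigcap_{y\in N(b)}B_y.
\end{equation}
Indeed, the inclusion $\subseteq$ is trivial. If $v\notin\cell(b)$, then the first vertex of $\pi_{b,v}$ outside $\cell(b)$ lies in the cell of some $y\in N(b)$. That vertex is not in $B_y$, and so neither is $v$.

Let $\emptyset\ne Y\subseteq N(b)$. Call $v$ \emph{constrained} if $\min_{y\in Y}\kappa_y(v)<\infty$. A \emph{lower envelope} of $Y$ is a partition of $\prec_b$ into intervals labeled with sites of $Y$, such that at every vertex the label has the minimum key among $Y$. This imposes no condition on unconstrained vertices.

\begin{lemma}\label{l:lower}
A lower envelope of $Y$ with at most $2|Y|-1$ intervals can be computed in $\Ot(|Y|)$ time.
\end{lemma}
\begin{proof}
If $|Y|=1$, one interval suffices. Otherwise, we split $Y$ into halves, recurse, and overlay the two envelopes. On an interval of the overlay with labels $y$ and $z$, the minimum key among $Y$ is $\min(\kappa_y,\kappa_z)$. By~\eqref{eq:color}, refining every such interval using Lemma~\ref{l:three} gives a lower envelope of $Y$ with $O(|Y|)$ intervals.

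We then shorten it. An interval labeled $y$ contains a constrained vertex if and only if it contains a vertex outside $B_y$. By~\eqref{eq:threshold}, this is one query to the range tree for $(b,y)$. We merge each interval without a constrained vertex into an adjacent one, and then merge adjacent intervals with equal labels. The result is still a lower envelope.

Now either there is one interval, or every interval contains a vertex at which its label has the strictly smallest key. By~\eqref{eq:color} and Lemma~\ref{l:alt}, the labels have no subsequence $y,z,y,z$. So at most $2|Y|-1$ intervals remain. Apart from the recursive calls, we have spent $\Ot(|Y|)$ time.
\end{proof}

Apply Lemma~\ref{l:lower} to $Y=N(b)$, and consider an interval $I$ labeled $y$. A vertex $v\in I$ has all its keys infinite if and only if $\kappa_y(v)=\infty$. So by~\eqref{eq:neighbors} and~\eqref{eq:threshold},
\[\cell(b)\cap I=\{v\in I:\Delta_{b,y}(v)<\omega(y)-\omega(b)\}.\]
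This is a box in the range tree for $(b,y)$, and thus a disjoint union of $O(\polylog n)$ tiles owned by $b$. We list these tiles for all $I$ and all $b$. They partition $V(P)$, and the query takes $\Ot(\sum_b|N(b)|)=\Ot(\sqrt r)$ time. This proves Theorem~\ref{t:tiles}.

\section{Batched farthest sites}\label{s:far}
It remains to prove the second subroutine.
\tfar*

We treat $Y$ as a set of sites and make the weights generic. The main step tests, for many vertices at once, whether a given pivot $x$ is their farthest site. A site $y$ is farther than $x$ from $v$ exactly when $v\in B_y$, so this time we need the \emph{upper} envelope of the keys. Range trees for all triples of sites are no longer affordable. We replace them by binary search.

\subsection{Navigating along shortest paths}
Before triangulating $H$, we replace every vertex by a path of zero-weight edges, usable in both directions, so that all degrees are at most $3$. This preserves planarity and distances, and leaves $O(n)$ vertices. The triangulating edges lie on no shortest path, so every tree $T_x$ has degree at most $3$.

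\begin{lemma}\label{l:navigate}
After $\Ot(n^{7/4})$-time preprocessing, given $u,v,j$, one can find the number of edges of $\pi_{u,v}$ and its $j$-th edge in $O(\polylog n)$ time.
\end{lemma}
\begin{proof}
Build the oracle of Theorem~\ref{t:oracle} and an $r$-division of $H$. Store the full tree $T_c$ for every boundary vertex $c$. This takes $\Ot(n^2/\sqrt r)$ time.

For every vertex $u$, pick a piece $P$ containing it. Let $K_u$ be the subtree of $T_u$ formed by those paths $\pi_{u,v}$ that lie in $P$. We find $K_u$ in $\Ot(r)$ time by running Dijkstra's algorithm in $P$ and comparing the distances with the oracle. All stored trees are equipped with depths and level ancestor data structures. For $K_u$ we also store a recursive decomposition by balanced edge removals, which has depth $O(\log n)$ because the degrees are bounded.

Given $u$ and $v$, let $c$ be the last vertex of $\pi_{u,v}$ in $K_u$. A vertex $c'$ of $K_u$ is an ancestor of $c$ (possibly $c$ itself) if and only if $\dist_H(u,c')+\dist_H(c',v)=\dist_H(u,v)$. So we can locate $c$ by descending the decomposition, each time testing the lower endpoint of the removed edge.

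If $c\ne v$, then the next edge of $\pi_{u,v}$ is not in $P$, and hence $c\in\bnd P$. Thus $\pi_{u,v}$ is a path in $K_u$, possibly followed by a path in the stored tree $T_c$. The query is answered by a level ancestor query in one of them.
\end{proof}

Binary search along shortest paths now gives the following operations in $O(\polylog n)$ time.
\begin{itemize}
\item Finding the key, the color and the exit edge of a vertex. Indeed, $B_y$ and $\cell(x)$ meet $\pi_{x,v}$ in prefixes.
\item Comparing two vertices in $\prec_x$, or two edges leaving $\cell(x)$ in the order around that cell. For this we find the last common vertex of the two paths from $x$, and compare the edges by which they continue in the clockwise order around it.
\end{itemize}

\subsection{Separating two colors}
By Lemma~\ref{l:alt}, the colors form at most three runs. This alone does not permit binary search, because the middle run may be very short. When a probe misses it, we have to know on which side to continue.

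\begin{lemma}\label{l:separate}
Let $x$ be a pivot with challengers $y,z$. Let $J$ be a non-empty list of vertices sorted by $\prec_x$, with access by rank in $O(\log n)$ time. In $O(\polylog n)$ time one can either
\begin{itemize}
\item find a colorless vertex of $J$, or
\item split $J$ into at most three intervals and assign $y$ or $z$ to each, so that every colored vertex of $J$ is assigned its own color.
\end{itemize}
\end{lemma}
\begin{proof}
All cells in this proof refer to the three sites $x,y,z$. If we ever probe a colorless vertex of $J$, we return it. Let $v_0$ be the first vertex of $J$, and suppose by symmetry that its color is $z$. Then $z\in\cell(z)$, and also $x\in\cell(x)$. If $y\notin\cell(y)$, then $\cell(y)$ is empty and we assign $z$ to all of $J$. So assume that $y\in\cell(y)$.

We first find an edge touching $\cell(y)$. Let $\{p,p'\}=\{x,z\}$, where $f_p(y)<f_{p'}(y)$. By~\eqref{eq:mono}, the path $\pi_{p,y}$ avoids $\cell(p')$. It starts in $\cell(p)$ and ends in $\cell(y)$. Hence the edge $e^*$ through which it leaves $\cell(p)$ enters $\cell(y)$. We find $e^*$ by binary search.

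For the analysis, contract the three cells along their trees. Let $v\in J$ have color $z$ and $e(v)\ne e(v_0)$. The edges $e(v_0)$ and $e(v)$ form a cycle through $x$ and $z$. Let $A$ be the side of this cycle that is swept when turning clockwise around $x$ from $e(v_0)$ to $e(v)$. The same side is swept when turning counterclockwise around $z$ from $e(v_0)$ to $e(v)$. Call $v$ \emph{late} if $y$ lies in $A$. Call all the other vertices of $J$ of color $z$, including those with $e(v)=e(v_0)$, \emph{early}.

The vertex $y$ lies in $A$ if and only if the edge $e^*$ does. So lateness is decided by the cyclic order of $e(v_0)$, $e(v)$, $e^*$ around $\cell(p)$, in $O(\polylog n)$ time.

Suppose that $J$ contains a vertex $v'$ of color $y$. We claim that a vertex $v\in J$ of color $z$ is late if and only if $v'\prec_x v$. If $e(v)=e(v_0)$, then all the vertices between $v_0$ and $v$ have color $z$, so $v\prec_x v'$, as claimed. Otherwise, $v'\prec_x v$ holds if and only if $e(v')$ lies in $A$. As $e(v')$ ends in $y$, this holds if and only if $y$ lies in $A$.

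Consequently, if the color $y$ occurs in $J$, the colored vertices of $J$ come in the order: early, color $y$, late. We run one binary search for the first vertex that is not early, and one for the last vertex that is not late. Unless they probe a colorless vertex, they return the first and the last vertex of color $y$. We assign $y$ to the interval between these two vertices, and $z$ to the rest. If the searches do not both return vertices of color $y$, then this color does not occur in $J$, and we assign $z$ everywhere.
\end{proof}

\subsection{Testing a pivot}
A colorless vertex interrupts the search, but it has a site farther than $x$. We can therefore remove it from the batch and charge the lost work to it.

\begin{lemma}\label{l:improve}
Given a pivot $x\in Y$ and a set $S$ of vertices, in $\Ot(|S|+|Y|)$ time one can, for every $v\in S$, either report a site $y\in Y$ with $f_y(v)>f_x(v)$ or certify that there is none.
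\end{lemma}
\begin{proof}
If a site $y\neq x$ is not a challenger, then by~\eqref{eq:mono} it has $f_y(v)<f_x(v)$ everywhere, and we discard it. If no challenger remains, we are done.

We sort $S$ by $\prec_x$ and keep it in a balanced search tree. A vertex is deleted from $S$ as soon as a site is reported for it. An \emph{upper envelope} of a set $Z$ of challengers is a partition of the current $S$ into intervals labeled with sites of $Z$, such that at every vertex the label has the maximum key among $Z$. Deleting vertices preserves this property.

We compute an upper envelope with at most $2|Z|-1$ intervals recursively. The case $|Z|=1$ is trivial. Otherwise, we split $Z$ into halves, recurse, and overlay the two envelopes. To each non-empty interval of the overlay, with labels $y$ and $z$, we apply Lemma~\ref{l:separate}. If it returns a colorless vertex $v$, then $v\in B_y$, so we report $y$ for $v$, delete $v$, and repeat. Otherwise, we label the parts assigned $y$ with $z$, and the parts assigned $z$ with $y$. By~\eqref{eq:color}, each colored vertex gets the label with the larger key. At a colorless vertex both keys are infinite, so either label is valid.

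Next, we shorten the envelope. In each interval, as long as the label has an infinite key at the first vertex, we report the label for that vertex and delete it. We drop the empty intervals and merge adjacent intervals with equal labels. At the first vertex of each interval, the label now has a finite key, which is therefore strictly the largest among $Z$. By~\eqref{eq:color} and Lemma~\ref{l:alt}, the labels have no subsequence $y,z,y,z$. So at most $2|Z|-1$ intervals remain.

A recursive call spends $\Ot(|Z|)$ time, plus $O(\polylog n)$ time per deleted vertex. The total is $\Ot(|S|+|Y|)$.

Finally, consider the upper envelope of all the challengers, and a remaining vertex $v$ with label $y$. If $v\in B_y$, we report $y$. Otherwise all the keys at $v$ are finite, so no site is farther than $x$.
\end{proof}

\subsection{Finding the farthest sites}
\begin{proof}[Proof of Theorem~\ref{t:far}]
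We first achieve $\Ot(|S|+|Y|^2)$ time. Order $Y$ uniformly at random, and let $Y_i$ consist of the first $\min(2^i,|Y|)$ sites. For $i=1,\dots,\lceil\log_2|Y|\rceil$, we compute the farthest site in $Y_i$ of every $v\in S$, starting with its farthest site in $Y_{i-1}$ as the \emph{candidate}.

This is done in rounds. In a round, we group the unfinished vertices by their candidates, and apply Lemma~\ref{l:improve} to each group, with the candidate as the pivot and $Y_i$ as the set of sites. Each vertex is either certified, and thus finished, or receives a strictly farther candidate. There are at most $|Y|$ groups, so a round takes $\Ot(|S|+|Y|^2)$ time.

A vertex $v$ changes its candidate $j$ or more times only if none of its $j$ farthest sites in $Y_i$ belongs to $Y_{i-1}$. Given $Y_i$, the set $Y_{i-1}$ is a uniformly random subset of a fixed size that is at least $|Y_i|/2$. So this event has probability at most $2^{-j}$. By the union bound, with high probability every $i$ needs only $O(\log n)$ rounds.

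To get the claimed bound, split $Y$ into at most $1+|Y|/\sqrt{|S|}$ parts of size at most $\lceil\sqrt{|S|}\rceil$. We run the above algorithm on each part, in $\Ot(|S|)$ time per part, and take the maximum for every $v\in S$.
\end{proof}

\section{Roundtrip balls have unbounded VC-dimension}\label{s:vc}
\lvc*
\begin{proof}
Let $X$ be any $m\times k$ matrix with entries in $\{0,1\}$, and put $X_{i,0}=0$. We encode $X$ in the weights of a grid, using an idea from~\cite{AD16}. The graph consists of three grids.
\begin{itemize}
\item The \emph{upper grid} has vertices $p_{i,j}$ for $1\le i\le m$ and $0\le j\le k$. An edge $p_{i,j-1}\to p_{i,j}$ has weight $3i+X_{i,j}-X_{i,j-1}$. For $j\ge1$, there are edges $p_{i,j}\to p_{i+1,j}$ of weight $0$.
\item The \emph{lower grid} has vertices $q_{i,j}$ with the same indices. An edge $q_{i,j}\to q_{i,j-1}$ has weight $3i$. For $j\ge1$, there are edges $q_{i+1,j}\to q_{i,j}$ of weight $0$. We identify $p_{i,0}$ with $q_{i,0}$, and call this vertex $s_i$.
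\item The \emph{twist grid} has vertices $z_{a,b}$ for $1\le a,b\le k$, and edges $z_{a,b}\to z_{a+1,b}$ and $z_{a,b}\to z_{a,b+1}$ of weight $M=3m(k+1)+2$. We add edges $p_{m,k+1-b}\to z_{1,b}$ of weight $M$, and edges $z_{a,k}\to q_{m,a}$ of weight $0$.
\end{itemize}
The graph is planar. Indeed, $p_{m,k},\dots,p_{m,1},q_{m,1},\dots,q_{m,k}$ lie in this order on the outer face of the first two grids. They are attached, in the same order, to the boundary path $z_{1,1},\dots,z_{1,k},z_{2,k},\dots,z_{k,k}$ of the twist grid.

Let $t_j=z_{b,b}$, where $b=k+1-j$, and consider a closed walk through $s_i$ and $t_j$. Every pass through the twist grid costs at least $M$. The pass visiting $t_j$ enters at some $z_{1,b'}$ and leaves at some $z_{a,k}$, where $b'\le b\le a$. It costs $(k+a-b')M$. So a walk cheaper than $(k+1)M$ makes exactly one pass, of cost $kM$, from $p_{m,j}$ to $q_{m,b}$.

The rest of such a walk descends $b$ steps in the lower grid to $s_i$, and climbs $j$ steps in the upper grid. All these steps are made in columns $i'\geq i$, and each is cheapest in column $i$. Hence
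\[\rho(s_i,t_j)=kM+3ib+3ij+X_{i,j}=kM+3i(k+1)+X_{i,j}.\]
The ball of radius $kM+3i(k+1)$ around $s_i$ thus contains $t_j$ if and only if $X_{i,j}=0$. If the rows of $X$ are all the $2^k$ binary vectors, then $\{t_1,\dots,t_k\}$ is shattered.
\end{proof}

\end{document}
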